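# Recursive filtering: a coreset for geometric inference under high-dimensional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distance to measure (DTM) and its coresets recover the topology of a shape $M\subset\mathbb R^D$ when the noise has small Euclidean norm. In high dimension this is restrictive, since noise of size $\sigma$ in each direction typically has norm $\sigma\sqrt D$. We show that, for doubling measures, it is enough that the noise be small in each direction separately. The noise may have an unknown law, be heavy-tailed and depend on the signal, and an adversary may replace some of the points.

From about $kD$ observations, a polynomial-time algorithm returns $k$ points whose distance function approximates the distance to $M$ uniformly, with an error that does not involve $D$. For regular shapes and for smooth manifolds, the resulting rates are minimax optimal simultaneously in the sample size, the ambient dimension, the noise level and the proportion of outliers. Without the doubling assumption, recovery remains possible statistically but becomes hard for statistical query algorithms.

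## 1 Introduction

### 1.1 Background on geometric inference in high dimension

Let $P$ be a probability measure with support $M\subset\mathbb R^D$. One observes copies of $Y+Z$, where $Y\sim P$ and $Z$ is noise, and seeks a uniform approximation of the distance $d_M$ to $M$. Such an approximation gives the persistence diagram of $M$ and, under a reach condition, its homotopy type [6].

Chazal, Cohen-Steiner and Mérigot [7] apply to the law $Q$ of the observations the DTM with mass $h$,
$$d_{Q,h}^2(x)=\frac1h\int_0^h\delta_{Q,l}^2(x)\,dl,\qquad \delta_{Q,l}(x)=\inf\{\rho>0: Q(B(x,\rho))>l\}.$$
When balls of radius $\rho$ centered on $M$ have mass at least of order $\rho^d$, they prove
$$\|d_{Q,h}-d_M\|_\infty\lesssim h^{1/d}+W_2(P,Q)\,h^{-1/2}.\tag{1}$$
Power distances with $n$ centers approximate the empirical DTM [4, 16]. The $k$-PDTM of Brécheteau and Levrard [3] uses only $k\ll n$ centers, and for manifolds its approximation rate depends only on the intrinsic dimension.

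The ambient dimension is nevertheless present in (1), because $W_2^2$ is controlled by the *trace* of the noise covariance. The resulting breakdown of persistent homology is documented in [8, 17]. The homology theorem of [21] likewise asks that $\sigma\sqrt D$ be small compared with the reach.

The results we know that go further use special structure in the noise or in the signal.

- For isotropic Gaussian noise, [13] performs one global principal component analysis (PCA). This replaces $D$ by a power of the normalized volume of $M$.
- For the same noise, [12] denoises individual points with an error of order $\sigma^{1/2}$, and [14] fits "exposed" manifolds at any noise level by using the Gaussian tails.
- The papers [2, 19] treat signals lying in a linear subspace.

Noise that is bounded only direction by direction has been studied for mean estimation, PCA and sliced Wasserstein learning [22]. To our knowledge it has not been studied for the recovery of a shape.

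### 1.2 Contribution

Our only assumption on the noise is that, for a small absolute constant $c$,
$$\mathbb P(|\langle v,Z\rangle|>s)\le ch\quad\text{for every unit vector }v.$$
In addition, a proportion $\varepsilon\le ch$ of the $n$ points is replaced adversarially. Suppose that $P$ is $\lambda$-doubling and that balls of radius $r$ centered on $M$ have mass at least $4h$. Our main result (Theorem 9) computes in polynomial time a set $\hat{\mathcal C}$ of at most $k=1/h$ points such that
$$\|d_{\hat{\mathcal C}}-d_M\|_\infty\lesssim r+\mathrm{poly}(\lambda)\,s\sqrt{1+\frac{D}{nh}}.$$
For regular measures and $n\ge D/h$, this gives (1) with the trace of the noise covariance replaced by its *largest eigenvalue*. The conclusion is in sup norm, and it is reached with $k$ balls.

Next we show that this is optimal. Suppose that the directional moments of order $p$ are at most $\sigma^p$, and that $M$ has dimension $d$ and smoothness $\beta$, where $\beta=1$ means no smoothness. Theorem 13 shows that the minimax Hausdorff risk is of order
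$$\sigma^{\frac{\beta p}{\beta p+d}}+\Big(\frac{\sigma^2D}{n}\Big)^{\frac{\beta p}{2\beta p+(p+2)d}}+\Big(\varepsilon+\frac{\log n}{n}\Big)^{\frac\beta d},$$
and that it is attained in polynomial time. No logarithmic factor is lost. For $\sigma=\varepsilon=0$ one recovers the rate of [1].

Finally, the DTM theory requires only a *lower* bound on the mass of balls. Theorem 14 shows that, under this assumption alone, sub-Gaussian noise creates a gap between statistical query algorithms and unrestricted estimators. The doubling assumption removes the gap.

The algorithm combines multiscale local PCA [20] with the filter of robust statistics [9]; the version with several eigenvalues is close to that of [22]. The new difficulty is that each scale may misplace points, and a small ball cannot afford such a loss at every scale. We control all the scales around a location with a single quadratic form of bounded trace.

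Our constants are large and we have not tried to optimize them. When the noise is known to be Gaussian, deconvolution [14, 15] can go below the noise level. This is impossible in our model, so those results are not superseded.

### 1.3 Organization of the paper

Section 2 sets up the model and reduces it to two properties of point clouds. Section 3 describes the coreset and its guarantees. Section 4 treats smooth manifolds and the lower bounds. The longer proofs are in the Appendix.

## 2 Some background about directional noise

### 2.1 Notation and definitions

Balls $B(x,\rho)$ are closed and $|\cdot|$ is the Euclidean norm. The Hausdorff distance is $d_H(A,A')=\|d_A-d_{A'}\|_\infty$. A $k$-power distance is a function $x\mapsto\min_{i\le k}(|x-z_i|^2+\omega_i^2)^{1/2}$. Running times count exact arithmetic operations, and diagonalizing a symmetric $D\times D$ matrix costs $O(D^3)$.

Throughout, $P$ has support $M\subset B(0,1)$, and $(Y_i,Z_i)_{i\le n}$ are independent copies of a pair $(Y,Z)$ with $Y\sim P$. The dependence between $Y$ and $Z$ is arbitrary. An adversary who sees everything replaces at most $\varepsilon n$ of the points $Y_i+Z_i$. We observe the result, $X_1,\dots,X_n$.

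**Definition 1.** *The measure $P$ is $\lambda$-doubling if $P(B(y,2\rho))\le\lambda P(B(y,\rho))$ for all $y\in M$ and $\rho>0$. It is $(a,b,d)$-regular, with $b\geq1$, if $a\rho^d\le P(B(y,\rho))\le b\rho^d$ for all $y\in M$ and $0<\rho\le1$.*

A regular measure is doubling with $\lambda=2^db/a$. A density bounded above and below on a compact manifold gives a regular measure.

**Definition 2.** *The noise has level $(s,\eta)$ if $\mathbb P(|\langle v,Z\rangle|>s)\le\eta$ for every unit vector $v$. A sequence $Z_1,\dots,Z_n$ is $(s,m)$-small if, for every positive semidefinite matrix $A$,*
$$\#\{i:\langle Z_i,AZ_i\rangle>s^2\operatorname{tr}A\}\le m.$$

Gaussian noise $\mathcal N(0,\sigma^2I)$ has level $(\sigma\sqrt{2\log(2/\eta)},\eta)$ in every dimension. The DTM does not benefit from this.

**Proposition 3.** *Let $Z\sim\mathcal N(0,\sigma^2I)$ be independent of $Y$, let $Q$ be the law of $Y+Z$, and let $h\ge2^{1-D}$. Then $d_{Q,h}\ge\sigma\sqrt D/6$ everywhere.*

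*Proof.* By the inequalities of Anderson and Chernoff, every ball of radius $\sigma\sqrt D/4$ has $Q$-mass at most $(e^{15/16}/16)^{D/2}\le h/2$. Hence $\delta_{Q,l}\ge\sigma\sqrt D/4$ for $l\ge h/2$. ∎

The same bound holds for the $k$-PDTM of $Q$, which lies above the DTM.

### 2.2 From measures to point clouds

**Lemma 4.** *If the noise has level $(s,\eta)$ with $\eta>0$, then with probability at least $1-e^{-n\eta}$ the sequence $(X_i-Y_i)$ is $(s',m)$-small, where*
$$s'=4s\sqrt{1+D/(n\eta)},\qquad m=(10\eta+\varepsilon)n.$$

The proof, in Section A.1, is a PAC-Bayesian argument in the style of [5]. The next lemma is the duality between combinatorial and spectral centers of [18].

**Lemma 5.** *If $(Z_i)$ is $(s,m)$-small and $S\subset\{1,\dots,n\}$, there is $g\in[0,1]^S$ with $\sum_S(1-g_i)\le m$ and $\sum_Sg_iZ_iZ_i^\top\preceq s^2|S|\,I$.*

*Proof.* Consider $\sum_Sg_i\langle Z_i,AZ_i\rangle$, where $g\in[0,1]^S$ satisfies $\sum_S(1-g_i)\le m$, and $A\succeq0$ has trace $1$. For each $A$, the indicator of $\langle Z_i,AZ_i\rangle\le s^2$ is admissible and gives at most $s^2|S|$. The minimax theorem provides one $g$ that works for all $A$. ∎

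Write $N(x,\rho)=\#\{i:|Y_i-x|\le\rho\}$. We say that $(Y_i)$ is *$(r,q,\Lambda)$-spread* if
$$N(y,\rho)\ge2q\quad\text{and}\quad N(y,2\rho)\le\Lambda N(y,\rho)\qquad\text{for all }y\in M,\ \rho\ge r.$$

**Lemma 6.** *Let $P$ be $\lambda$-doubling, let $h=q/n$, and let $r>0$ satisfy $P(B(y,r))\ge4h$ for all $y\in M$. With probability at least $1-(2h)^{-1}e^{-nh/2}$, the sample $(Y_i)$ is $(8r,q,4\lambda^3)$-spread.*

The proof is in Section A.2.

## 3 A coreset by recursive filtering

### 3.1 The algorithm

The algorithm keeps a set $I_j$ of active indices and, for each $i\in I_j$, an estimate $x_i^j$ of $Y_i$. Each round aims at halving the error. The parameters are three positive integers: a number of neighbors $q\le n$, a rank $\ell$, and a number of rounds $J$.

**Algorithm.** Set $I_0=\{1,\dots,n\}$ and $x_i^0=0$. For $j=0,1,\dots$, with $R=R_j=2^{-j}$, do the following.

1. *Centers.* Call an estimate *dense* if at least $q$ indices $i\in I_j$ have $x_i^j$ within $3R$ of it. Let $\mathcal C_j$ be a maximal set of dense estimates with pairwise distances greater than $10R$.
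2. *Stopping.* If $j\ge1$ and either $\mathcal C_j=\emptyset$ or $d_H(\mathcal C_j,\mathcal C_{j-1})>36R$, return $\mathcal C_{j-1}$. Otherwise, if $j=J$, return $\mathcal C_J$.
3. *Filtered PCA.* For each $z\in\mathcal C_j$, set $U_i=X_i-z$ and
$$S=\{i\in I_j:\ |x_i^j-z|\le16R,\ |U_i|\le18\sqrt D\,R\}.$$
Start from the weights $w_i=1$, $i\in S$, and repeat:
   - let $\Pi$ project onto the top $\min(\ell,D)$ eigenvectors of $\sum_Sw_iU_iU_i^\top$, and set $\zeta_i=|\Pi U_i|^2$;
   - if $\sum_Sw_i\zeta_i\le2(18R)^2|S|$, set $\Pi_z=\Pi$ and exit the loop;
   - otherwise multiply each $w_i$ by $1-\zeta_i/(D(18R)^2)$.
4. *Update.* For $i\in I_j$, let $z$ be a center nearest to $x_i^j$. If $|x_i^j-z|\le13R$ and $|\Pi_z(X_i-z)|\le15R$, put $i$ in $I_{j+1}$ and set $x_i^{j+1}=z+\Pi_z(X_i-z)$. Otherwise drop $i$.

The stopping rule is of Lepski type, so the noise level need not be known. We write $\hat{\mathcal C}$ for the output and $\hat x_i$ for the last estimate of $Y_i$.

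The balls of radius $3R$ around the centers are disjoint, hence $|\mathcal C_j|\le n/q$. Each reweighting in Step 3 removes a total weight greater than $2|S|/D$, so the loop runs $O(D)$ times. With $h=q/n$, the running time is $O\big(J(n^2D+(n+D)D^3/h)\big)$.

We use the standard invariant of filters [9].

**Lemma 7.** *Let $g\in[0,1]^S$. Starting from $w=1$, apply updates $w_i\leftarrow w_i(1-\zeta_i/\bar\zeta)$, where $0\le\zeta_i\le\bar\zeta$ whenever $w_i>0$. If $\sum g_iw_i\zeta_i\le\frac12\sum w_i\zeta_i$ before each update, then $\sum(1-w_i)\le2\sum(1-g_i)$.*

*Proof.* Summing the decrements gives $\sum g_i(1-w_i)\le\frac12\sum(1-w_i)$. Hence $\frac12\sum(1-w_i)\le\sum(1-g_i)(1-w_i)\le\sum(1-g_i)$. ∎

### 3.2 Proximity to the support

The core of the paper is a deterministic statement.

**Theorem 8.** *Let $X_i=Y_i+Z_i$, where $(Y_i)$ is $(r,q,\Lambda)$-spread with $r>0$ and $(Z_i)$ is $(s,m)$-small. Assume that $q\ge8m$ and $\ell\ge2^{18}\Lambda^9$, and set*
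$$R^*=\max\{16r,\ 4\Lambda^4\sqrt\ell\,s\}.$$
*Then*
$$d_H(\hat{\mathcal C},M)\le120\max\{R^*,2^{-J}\}.$$
*The same bound holds for $|\hat x_i-Y_i|$, except for at most $nm/(2q)$ indices.*

*Sketch of proof.* After filtering, the top $\ell$ local eigenvalues have mean $O(R^2|S|/\ell)$. By doubling, a ball of radius $R/16$ holds a fixed proportion of $S$. It therefore cannot be far from the principal subspace, as it would create a further large eigenvalue.

So an update halves the error unless $|\Pi_zZ_i|>R/4$. Only boundedly many centers per scale affect a given location, and the sum of their matrices $R_j^{-2}\Pi_z$ has a trace dominated by the finest scale. Hence at most $m$ points are misplaced near that location, over all scales together. ∎

The complete proof is in Section B. We can now state the main result.

**Theorem 9.** *Let $P$ be $\lambda$-doubling, let $h=q/n$, and let $r>0$ satisfy $P(B(y,r))\ge4h$ for all $y\in M$. Assume that the noise has level $(s,h/160)$ and that $\varepsilon\le h/16$. Run the algorithm with $\ell\ge2^{36}\lambda^{27}$. Then $|\hat{\mathcal C}|\le1/h$ and, with probability at least $1-h^{-1}e^{-nh/160}$,*
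$$\|d_{\hat{\mathcal C}}-d_M\|_\infty\le C\Big(r+\lambda^{12}\sqrt\ell\;s\sqrt{1+\frac D{nh}}+2^{-J}\Big),$$
*where $C$ is an absolute constant.*

*Proof.* Lemma 4 with $\eta=h/160$ gives $m\le q/8$. Lemma 6 gives $\Lambda=4\lambda^3$. Apply Theorem 8 to the noise vectors $X_i-Y_i$. ∎

### 3.3 Geometric inference with the coreset

By the stability of persistence, the bound of Theorem 9 also controls the bottleneck distance between the diagrams of $d_{\hat{\mathcal C}}$ and $d_M$.

For the homotopy type we use [6, Theorem 4.6]. If $M$ has reach at least $\tau$ and $d_H(\mathcal C,M)<e<\tau/17$, then the union of the balls of radius $4e$ centered on $\mathcal C$ is homotopy equivalent to $M$.

Call the noise *$\sigma$-sub-Gaussian* if $\mathbb P(|\langle v,Z\rangle|>u)\le4e^{-u^2/(2\sigma^2)}$ for all unit vectors $v$ and all $u>0$. Taking $\ell=\lceil2^{36}\lambda^{27}\rceil$ and $2^{-J}\le c\tau$ in Theorem 9 gives the following.

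**Corollary 10.** *Let $P$ be $\lambda$-doubling, with support of reach at least $\tau$, and suppose that $P(B(y,c\tau))\ge4h$ for all $y\in M$. Assume that the noise is $\sigma$-sub-Gaussian and that*
$$\sigma\sqrt{\log(1/h)}\le c\lambda^{-26}\tau,\qquad\varepsilon\le h/16,\qquad n\ge C\,\frac{D+\log(1/h)}h,$$
*where $c,C$ are suitable absolute constants. Then, with probability at least $0.9$, the union of the at most $1/h$ balls of radius $\tau/5$ centered on $\hat{\mathcal C}$ is homotopy equivalent to $M$.*

## 4 Optimal rates from point clouds

### 4.1 Smooth manifolds

**Definition 11.** *Let $\beta\ge2$ be an integer. The set $M$ is $(\beta,\tau,L)$-smooth if each $y\in M$ has a $d$-dimensional subspace $T$ and a $C^\beta$ map $F:T\cap B(0,\tau)\to T^\perp$ with the following properties:*

- *$F(0)=0$, $DF(0)=0$, and $\|D^jF\|_{\rm op}\le L$ for $2\le j\le\beta$;*
- *the graph $\{y+t+F(t)\}$ is contained in $M$ and contains $M\cap B(y,\tau/2)$.*

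Let $\mathcal P_\beta$ be the class of $(a,b,d)$-regular measures with $(\beta,\tau,L)$-smooth support in $B(0,1)$. Let $\mathcal P_1$ be the class of all $(a,b,d)$-regular measures supported in $B(0,1)$. In this section, constants depend on the class parameters and on the moment order $p$. They never depend on $D,n,h,s,\sigma$ or $\varepsilon$.

On a smooth manifold the coreset can be refined with local polynomials, as in [1].

**Theorem 12.** *Let $P\in\mathcal P_\beta$ with $\beta\ge2$, and let $h=q/n$. There are constants $c,C>0$ for which the following holds. If the noise has level $(s,ch)$ and $\varepsilon\le ch$, a polynomial-time algorithm, given $h$ and $s$, returns a union $\hat M$ of at most $1/h$ polynomial patches such that*
$$d_H(\hat M,M)\le C\Big(h^{\beta/d}+s\sqrt{1+\frac D{nh}}\Big)$$
*with probability at least $1-h^{-1}e^{-cnh}$.*

The proof is in Section C.1.

### 4.2 Minimax rates

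Fix $p\ge1$. Consider all the models with $P\in\mathcal P_\beta$, with noise satisfying
$$\sup_{|v|=1}\mathbb E|\langle v,Z\rangle|^p\le\sigma^p,$$
and with a proportion $\varepsilon$ of outliers. Set
$$\psi_\beta=\min\Big\{1,\ \sigma^{\frac{\beta p}{\beta p+d}}+\Big(\frac{\sigma^2D}n\Big)^{\frac{\beta p}{2\beta p+(p+2)d}}+\Big(\varepsilon+\frac{\log n}n\Big)^{\frac\beta d}\Big\}.$$

**Theorem 13.** *Let $\beta,d\geq1$ be integers, $D\ge d+2$ and $n\ge2$. Assume that $a,\tau$ are small enough and $b,L$ large enough, in terms of $d$ and $\beta$. Then*
$$\inf_{\hat M}\ \sup\ \mathbb E\,d_H(\hat M,M)\asymp\psi_\beta,$$
*where the supremum is over the models above. For $\beta=1$ and every $k\ge1$, the infimum over estimators $\hat f$ that are $k$-power distances satisfies*
$$\inf_{\hat f}\ \sup\ \mathbb E\|\hat f-d_M\|_\infty\asymp\psi_1+k^{-1/d}.$$
*Both rates are attained in polynomial time.*

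The proof is in Section C.2. For $p=2$ and $\beta=1$, the noise term is $\sigma^{2/(d+2)}$. This is the rate given by (1), with $\sigma$ in place of $W_2$, which may be as large as $\sigma\sqrt D$.

As an illustration, suppose that the coordinates of the points of $M$ are bounded by $\sqrt{\mu/D}$, and that each coordinate of $Y$ is revealed independently with probability $\nu/D$. Put zero in the missing coordinates and multiply by $D/\nu$. The resulting noise depends on the signal and has directional variance at most $\mu/\nu$. So a regular shape is recovered to accuracy $\delta$ from $O((D+\log(2/\delta))\delta^{-d})$ points, with $\nu=O(\mu\delta^{-d-2})$ revealed coordinates per point on average, whatever the value of $D$.

### 4.3 The role of the doubling assumption

Call $P$ *standard* if $P(B(y,\rho))\ge\rho^d$ for all $y\in M$ and $\rho\le1$. This is the assumption behind (1).

A statistical query (SQ) algorithm accesses the law of the observations through expectations of functions with values in $[-1,1]$. Each expectation is returned up to an error called the tolerance. Simulating a tolerance $\theta$ by averaging takes about $\theta^{-2}$ observations.

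**Theorem 14.** *Consider standard measures, $\sigma$-sub-Gaussian noise with $0<\sigma\le1/2$, and no outliers.*

1. *If $n\ge CD\sigma^{-2d}$, some estimator has Hausdorff error at most $C\sigma\sqrt{\log(1/\sigma)}$ with probability $0.9$.*
2. *For each even $t\ge2$ there is $c_t>0$ such that the following holds for $\sigma$ small enough and $D$ large enough. An SQ algorithm that has error less than $c_t\sigma^{t/(t+d)}$ with probability $2/3$ on all these models needs either a query of tolerance $O_t(D^{-t/8})$ or $2^{D^{\Omega(1)}}$ queries.*

The proof is in Section C.3. For regular measures, by contrast, Theorem 9 with $h\asymp\sigma^d$ attains the error in part 1 in polynomial time.

The hard instances in part 2 are $\lambda$-doubling and force an error of order $\sigma\lambda^{1/t}$. A power of $\lambda$, as in Theorem 9, is thus unavoidable for efficient SQ algorithms. We do not know the best power.

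# Appendix

## A Proofs for Section 2

### A.1 Proof of Lemma 4

Set $\gamma^2=1/(n\eta)$ and $\pi=\mathcal N(0,\gamma^2I)$, and let
$$F(\theta)=\#\{i:|\langle\theta,Z_i\rangle|>s|\theta|\}.$$
For each $\theta$ we have $\mathbb Ee^{F(\theta)}\le e^{(e-1)n\eta}$. By the theorems of Fubini and Markov, $\log\int e^Fd\pi\le en\eta$ with probability at least $1-e^{-n\eta}$. We work on this event.

Let $A\succeq0$ have trace $1$, and let $\pi_A=\mathcal N(0,A+\gamma^2I)$. Then $\mathrm{KL}(\pi_A\|\pi)\le1/(2\gamma^2)=n\eta/2$. The Donsker–Varadhan inequality gives
$$\int F\,d\pi_A\le(e+\tfrac12)\,n\eta.$$

Suppose that $\langle Z_i,AZ_i\rangle>s'^2=16s^2(1+\gamma^2D)$, and let $\theta\sim\pi_A$. With probability at least $0.6$,
$$|\langle\theta,Z_i\rangle|\ge\tfrac12\langle Z_i,AZ_i\rangle^{1/2}>2s\sqrt{1+\gamma^2D}.$$
With probability at least $3/4$, we also have $|\theta|\le2\sqrt{1+\gamma^2D}$. So the index $i$ contributes at least $1/3$ to $\int F\,d\pi_A$, and there are at most $10n\eta$ such indices. The adversary changes at most $\varepsilon n$ further indices. ∎

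### A.2 Proof of Lemma 6

Take a maximal subset of $M$ with pairwise distances greater than $2r$, and partition $M$ into its Voronoi cells. Each cell has diameter at most $4r$ and mass at least $4h$, so there are at most $1/(4h)$ cells.

By Chernoff's bound, with the stated probability the number of $Y_i$ in every cell is within a factor $2$ of its mean. For $y\in M$ and $\rho\ge8r$, summing over cells gives
$$N(y,\rho)\ge\tfrac n2P(B(y,\rho/2))\ge2q,$$
$$N(y,2\rho)\le2nP(B(y,4\rho))\le2n\lambda^3P(B(y,\rho/2)).$$
These two bounds prove the lemma. ∎

## B Proof of Theorem 8

An update at level $t$ moves an estimate by at most $28R_t$. So, whatever the data, **an estimate moves by at most $56R_t$ in total from level $t$ on.**

Call $i$ *accurate at level $j$* if $i\in I_j$ and $|x_i^j-Y_i|\le R_j$. For $x\in\mathbb R^D$, define the exceptional set
$$B_j(x)=\big\{i:\ |\Pi_zZ_i|>R_t/4\ \text{ for some }t<j\text{ and some }z\in\mathcal C_t\cap B(x,80R_t)\big\}.$$

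We prove by induction that every level $j\le J$ with $R_j\ge R^*$ is reached and has the following properties.

- **(a)** For every $x$, we have $|B_j(x)|\le m$. An index $i\notin B_j(x)$ is accurate at level $j$ if $|Y_i-x|\le17R_j$, and also if $i\in I_j$ and $|x_i^j-x|\le17R_j$.
- **(b)** Every center of $\mathcal C_j$ is within $4R_j$ of $M$, and every point of $M$ is within $12R_j$ of $\mathcal C_j$.
- **(c)** If $j<J$, $z\in\mathcal C_j$ and $y\in M\cap B(z,14R_j)$, then $|(I-\Pi_z)(y-z)|\le R_j/4$.

Assume (b) and (c) at all the levels $t<j$.

**Size of $B_j(x)$.** Fix $t<j$. To each $z\in\mathcal C_t\cap B(x,80R_t)$ attach a point $y_z\in M$ within $4R_t$ of $z$. The balls $B(y_z,R_t)$ are disjoint, and all of them lie in $B(y_{z'},2^8R_t)$ for any one of these centers $z'$. Choose $z'$ to minimize $N(y_{z'},R_t)$. Doubling then shows that there are at most $\Lambda^8$ such centers.

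Consider
$$A=\sum_{t<j}\ \sum_{z\in\mathcal C_t\cap B(x,80R_t)}16R_t^{-2}\,\Pi_z.$$
We have $\operatorname{tr}A\le\frac{16}3\ell\Lambda^8R_j^{-2}$, so $s^2\operatorname{tr}A\le1$. Every $i\in B_j(x)$ has $\langle Z_i,AZ_i\rangle>1$. Hence $|B_j(x)|\le m$.

**Accuracy.** Let $i\notin B_j(x)$ satisfy one of the two conditions in (a). It is accurate at level $0$, since $M\subset B(0,1)$. Suppose that it is accurate at a level $t<j$. By (b), the center $z$ nearest to $x_i^t$ satisfies $|x_i^t-z|\le13R_t$ and $|Y_i-z|\le14R_t$.

Under the first condition, $|z-x|\le14R_t+17R_j\le80R_t$. Under the second, $|z-x|\le13R_t+56R_t+17R_j\le80R_t$. In both cases $|\Pi_zZ_i|\le R_t/4$, because $i\notin B_j(x)$.

It follows that $|\Pi_z(X_i-z)|\le15R_t$, so $i$ is kept. By (c),
$$|x_i^{t+1}-Y_i|=|\Pi_zZ_i-(I-\Pi_z)(Y_i-z)|\le R_t/2=R_{t+1}.$$
This proves (a). From now on we write $R=R_j$.

**Proof of (b).** A dense estimate $x$ has at least $q>m$ neighbors within $3R$. One of them is outside $B_j(x)$ and is therefore accurate. So $d_M(x)\le4R$.

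Conversely, let $y\in M$. At least $2q-m\ge q$ indices outside $B_j(y)$ have $|Y_i-y|\le R/2$. Their estimates lie in $B(y,3R/2)$, so they are dense. By maximality, some center is within $10R$ of one of them. This proves (b).

In particular, for $j\ge1$ we have $d_H(\mathcal C_j,\mathcal C_{j-1})\le12R+24R$, so the test in Step 2 is passed.

**Proof of (c).** We may assume $\ell<D$, since otherwise $\Pi_z=I$. Note that $\sqrt\ell\,s\le R$ and $s\le R/16$.

Fix $z\in\mathcal C_j$, and let $S$ be as in Step 3. By (a), every $i\in S\setminus B_j(z)$ has $|Y_i-z|\le17R$. Take the weights $g$ of Lemma 5 and set them to zero on $B_j(z)$, so that $\sum_S(1-g_i)\le2m$. For every projection $\Pi$ of rank $\ell$, Minkowski's inequality gives
$$\sum_Sg_i|\Pi U_i|^2\le(17R+\sqrt\ell\,s)^2|S|\le(18R)^2|S|.$$
Each reweighting thus satisfies the hypothesis of Lemma 7, and the final weights have $\sum_S(1-w_i)\le4m$.

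At the exit of the loop, the top $\ell$ eigenvalues sum to at most $648R^2|S|$. Therefore every unit vector $v$ orthogonal to the range of $\Pi_z$ satisfies
$$\sum_Sw_i\langle v,U_i\rangle^2\le648R^2|S|/\ell.\tag{2}$$

Suppose that some $y\in M\cap B(z,14R)$ has $|(I-\Pi_z)(y-z)|>R/4$, and let $v$ be the direction of $(I-\Pi_z)(y-z)$. Put $N_0=N(y,R/16)$, so that $N_0\ge2q\ge16m$.

Among the $N_0$ indices with $|Y_i-y|\le R/16$, discard those in $B_j(z)$, those with $|Z_i|>s\sqrt D$, and those with $|\langle v,Z_i\rangle|>s$. At most $3m$ indices are discarded. The others are accurate by (a), and they belong to $S$. Their total weight is at least $N_0-7m\ge N_0/2$, and each of them satisfies
$$\langle v,U_i\rangle>R/4-R/16-s\ge R/8.$$
The left side of (2) thus exceeds $R^2N_0/128$.

On the other hand, $|S|\le N(y,32R)+m\le2\Lambda^9N_0$. So (2) gives $\ell<128\cdot1296\,\Lambda^9<2^{18}\Lambda^9$, a contradiction. This completes the induction.

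**Conclusion.** Suppose that $R^*\le1$, and let $j$ be the last level with $j\le J$ and $R_j\ge R^*$. Then $R_j\le\max\{2R^*,2^{-J}\}$.

The output is $\mathcal C_{j'}$ for some $j'\ge j$, and the stopping rule gives $d_H(\mathcal C_{j'},\mathcal C_j)\le36R_j$. With (b), we obtain $d_H(\hat{\mathcal C},M)\le48R_j$.

Next take a maximal subset of $M$ with pairwise distances greater than $2R_j$. It has at most $n/(2q)$ points, and every $Y_i$ is within $2R_j$ of one of them. By (a), all but $nm/(2q)$ indices are accurate at level $j$. For these indices, $|\hat x_i-Y_i|\le57R_j$.

If $R^*>1$, we use $\mathcal C_0=\{0\}$ and the same bounds on the displacements. The two errors are then at most $37$ and $57$. ∎

## C Proofs for Section 4

### C.1 Proof of Theorem 12

We use two small constants, $c$ and $\delta$, where $\delta$ is a negative power of $2$. Until the last step, $C$ and $c_1$ denote constants that depend on neither of them.

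We may assume that $h$ is below a constant, since otherwise the estimator $\{0\}$ suffices. By Lemmas 4 and 6, with the stated probability the assumptions of Theorem 8 hold with
$$r=Ch^{1/d},\qquad\Lambda=C,\qquad m=11cq,$$
and with $s'=4s\sqrt{1+D/(cnh)}$ in place of $s$. We redefine $Z_i=X_i-Y_i$ and take $\ell=\lceil2^{18}\Lambda^9\rceil$.

If $R^*>\delta^2/2$, the estimator $\{0\}$ again suffices. Otherwise choose $J$ with $R^*\le R_J<2R^*$, and run the algorithm. Let $j$ be the level with $R:=R_j=R_J/\delta$. Then $R\le\delta$, and both $r$ and $s'$ are at most $\delta R$. We build one patch for each $z\in\mathcal C_J$.

**Step 1: a chart.** Take $y\in M$ with $|y-z|\le4\delta R$, and let $T$ and $F$ be given by Definition 11. For $|t|\le40R$ we have $|F(t)|\le C\delta R$ and $\|DF(t)\|\le C\delta$.

Since $d_H(\mathcal C_J,M)\le12\delta R$, the set $W=(\mathcal C_J-z)\cap B(0,R)$ lies within $C\delta R$ of $T$. Moreover, every vector of $T$ of length $3R/4$ is within $C\delta R$ of $W$.

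The algorithm picks $u_1,\dots,u_d\in W$ in turn, each one farthest from the span of the previous ones. At each stage $T$ contains a direction orthogonal to that span, so this distance is at least $R/2$. Hence every unit vector of $V=\operatorname{span}(u_1,\dots,u_d)$ is a combination of the $u_i$ with coefficients at most $C/R$. It is therefore within $C\delta$ of $T$. As $V$ and $T$ have the same dimension, $\|\Pi_V-\Pi_T\|\le C\delta$.

Consider $G(t)=\Pi_V(y-z+t+F(t))$ on $T\cap B(0,40R)$. Its derivative is within $C\delta$ of a fixed isometry $T\to V$, and $|G(0)|\le4\delta R$. By the inverse function theorem, $G$ is injective and has an inverse on $V\cap B(0,20R)$, with derivatives up to order $\beta$ bounded by $C$.

Set $\Phi(u)=y+t+F(t)$, where $t=G^{-1}(u)$. This map takes values in $M$, is $2$-Lipschitz, and satisfies

- $\Pi_V(\Phi(u)-z)=u$;
- $\Phi(\Pi_V(x-z))=x$ for all $x\in M\cap B(z,17R)$;
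- $|\Phi(u)-z|\le3R$ whenever $|u|\le R$.

Its Taylor polynomial $f$ of degree $\beta-1$ at $0$ satisfies $|\Phi-f|\le CR^\beta$ on $V\cap B(0,20R)$.

**Step 2: a regression problem.** Set $t_i=\Pi_V(X_i-z)$ and
$$S=\{i\in I_j:|x_i^j-z|\le16R,\ |t_i|\le18R\}.$$
Let $B$ be the union of $B_j(z)$ and $\{i:|\Pi_VZ_i|>\sqrt d\,s'\}$, so that $|B|\le2m$.

For $i\in S\setminus B$, property (a) of Section B gives $Y_i=\Phi(t_i-\Pi_VZ_i)$. Hence $|Y_i-f(t_i)|\le C(s'+R^\beta)$. Put $\xi_i=X_i-f(t_i)$. Lemma 5, with the weights set to zero on $B$, gives $g\in[0,1]^S$ such that
$$\sum_S(1-g_i)\le3m,\qquad\sum_Sg_i\xi_i\xi_i^\top\preceq s_1^2|S|\,I,\qquad s_1=C(s'+R^\beta).$$

For a real polynomial $\Delta$ on $V$ of degree less than $\beta$, let $\|\Delta\|$ be its sup norm on $B(0,18R)$. We claim that $|S|\ge q$ and that, for all $w\in[0,1]^S$ with $\sum_S(1-w_i)\le6m$,
$$\sum_Sg_iw_i\Delta(t_i)^2\ge c_1|S|\,\|\Delta\|^2.\tag{3}$$

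By scaling and the equivalence of norms on polynomials, there is $\kappa=\kappa(d,\beta)>0$ such that $|\Delta|\ge\kappa\|\Delta\|$ on some ball $V\cap B(u,\kappa R)\subset B(0,R)$. For $\delta$ small, both $r$ and $\sqrt d\,s'$ are at most $\kappa R/2$. Put $N_0=N(\Phi(u),\kappa R/2)$, so that $N_0\ge2q$.

The indices counted by $N_0$ that are outside $B$ belong to $S$ and have $t_i\in B(u,\kappa R)$. For $c$ small, there are at least $q$ of them, and their total $gw$-weight is at least $N_0-11m\ge N_0/2$. By doubling, $|S|\le N(\Phi(u),20R)+m\le CN_0$. This proves the claim.

**Step 3: filtered least squares.** Starting from $w=1$, the algorithm repeats the following.

- Compute the polynomial map $\hat f$ of degree less than $\beta$ that minimizes $\sum_Sw_i|E_i|^2$, where $E_i=X_i-\hat f(t_i)$.
- Compute the top eigenvalue $\mu$ of $\sum_Sw_iE_iE_i^\top$ and a unit eigenvector $v_0$.
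- If $\mu\le C_1s_1^2|S|$, stop. Otherwise apply the update of Lemma 7 with $\zeta_i=\langle v_0,E_i\rangle^2$ and $\bar\zeta=\max\{\zeta_i:w_i>0\}$.

Here $C_1$ is a large constant. Each update sets a weight to zero, so there are at most $n$ updates.

Suppose that $\sum_S(1-w_i)\le6m$ at the current iteration. For a unit vector $v$, put $\Delta=\langle v,\hat f-f\rangle$, so that $\Delta(t_i)=\langle v,\xi_i\rangle-\langle v,E_i\rangle$. The normal equations give $\sum w_i\Delta(t_i)\langle v,E_i\rangle=0$. Therefore
$$\sum g_iw_i\Delta(t_i)^2=\sum g_iw_i\Delta(t_i)\langle v,\xi_i\rangle+\sum(1-g_i)w_i\Delta(t_i)\langle v,E_i\rangle.$$
By the Cauchy–Schwarz inequality, the right side is at most $\|\Delta\|\,(s_1|S|+\sqrt{3m\mu})$. With (3), this yields
$$\|\Delta\|\le C\big(s_1+\sqrt{m\mu}/|S|\big).\tag{4}$$

Taking $v=v_0$ and using $m\le11c|S|$, we get
$$\sum g_iw_i\zeta_i\le2s_1^2|S|+2|S|\,\|\Delta\|^2\le Cs_1^2|S|+Cc\,\mu.$$
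For $c$ small and $C_1$ large, this is at most $\mu/2$ whenever an update is made. By Lemma 7, the bound $\sum_S(1-w_i)\le6m$ persists.

When the loop stops, (4) holds for every $v$ and gives $|\hat f-f|\le Cs_1$ on $V\cap B(0,18R)$.

**Step 4: conclusion.** Let $\hat M$ be the union over $z\in\mathcal C_J$ of the patches $\hat f(V\cap B(0,R))$. Each point $\hat f(u)$ of a patch is within $Cs_1$ of $\Phi(u)\in M$. Conversely, each $x\in M$ is within $12\delta R\le R$ of some center $z$, so it equals $\Phi(u)$ with $|u|\le R$ in the chart of $z$.

Thus $d_H(\hat M,M)\le Cs_1$. Since $R\le2R^*/\delta$ and $s'\le1$, we have $s_1=O(h^{\beta/d}+s')$. ∎

### C.2 Proof of Theorem 13

**Upper bounds.** Write $\psi=\psi_\beta$, or $\psi=\psi_1+k^{-1/d}$ for the second claim. If $\psi$ exceeds a small constant, the estimator $\{0\}$ suffices.

Otherwise take $q=\lceil C_0n\psi^{d/\beta}\rceil$, with $C_0$ large, and $h=q/n\asymp\psi^{d/\beta}$. Then $\varepsilon\le h/C_0$ and $nh\ge C_0\log n$. For the second claim, we also have $h\ge1/k$.

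By Markov's inequality, the noise has level $(s,ch)$ with $s=\sigma(ch)^{-1/p}$. The definition of $\psi$ gives
$$\sigma h^{-1/p}\lesssim\psi,\qquad\frac{\sigma^2D}n\,h^{-1-2/p}\lesssim\psi^2.$$
For $\beta=1$, apply Theorem 9 with $r=(4h/a)^{1/d}$ and $J=\lceil\log_2(1/\psi)\rceil$. For $\beta\ge2$, apply Theorem 12. The error is $O(\psi)$, except with probability at most $n^{-\beta}\lesssim\psi$.

We project the output onto the unit ball, and return $\{0\}$ if some step is undefined. The loss is then bounded, and the bound in expectation follows.

**Lower bounds.** We use the usual bump construction. Fix a smooth closed hypersurface $M_0\subset\mathbb R^{d+1}\cap B(0,1/2)$ that contains a flat $d$-cube, and let $P_0$ be uniform on $M_0$. Divide the cube into $K^d$ subcubes of side $\rho\asymp1/K$.

For each subcube $T$, let $\varphi_T$ be a rescaled copy of a fixed smooth function with values in $[0,1]$, supported inside $T$ and equal to $1$ at its center. Given vectors $v_T\in E=(\mathbb R^{d+1})^\perp$ with $|v_T|\le1$, set
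$$H(y)=\gamma\rho^\beta\sum_T\varphi_T(y)\,v_T,$$
where $\gamma$ is a small constant. Let $P_H$ be the image of $P_0$ under $y\mapsto y+H(y)$.

The map $H$ is $1$-Lipschitz, and its derivatives up to order $\beta$ are bounded uniformly in $K$ and $D$. Hence $P_H\in\mathcal P_\beta$ under our assumption on $a,b,\tau,L$. If two families satisfy $|v_T-v'_T|\ge1$ for some $T$, the two supports are at Hausdorff distance at least $\gamma\rho^\beta/2$.

In each of the four cases below, we take the least $K\ge2$ that satisfies the stated constraint, and we obtain a risk of order at least $\rho^\beta$. Terms that vanish need no argument.

*Noise.* Use a single bump and $Z=-H(y)$. The observations have law $P_0$, as in the noiseless model without a bump. The moment condition holds if $\rho^{\beta p+d}\le c\sigma^p$.

*Outliers.* Use a single bump and no noise, with $P_0(T)\le\varepsilon/4$. By Markov's inequality, with probability at least $3/4$ at most $\varepsilon n$ points fall over $T$. The adversary then moves them back to $M_0$. The result is within total variation distance $1/4$ of a sample from $P_0$.

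*Sampling.* Use no noise, and draw the $v_T$ independently and uniformly from $\{0,v\}$, for a fixed unit vector $v\in E$. Let $K'=K^d$ satisfy $K'\log K'\ge2n$. Each subcube is empty with probability at least $(1-1/K')^n\ge1/K'$. These events are negatively associated, so some subcube is empty with probability at least $1-1/e$. The data carry no information on the corresponding $v_T$. Here $\rho^d\asymp\log n/n$.

*Ambient dimension.* Use a single bump. Let its vector $v_T$ range over a set of unit vectors of $E$ with pairwise distances at least $1$. Such a set exists with cardinality at least $\max\{2,e^{(D-d-1)/8}\}$, so its logarithm is at least $cD$.

Let $Z=\sigma_1\Gamma\,\mathbf 1_{\{y\in T\}}$, where $\Gamma$ is an independent standard Gaussian vector in $E$ and $\sigma_1=c\sigma\rho^{-d/p}$. The moment condition holds. The Kullback–Leibler divergence between two of the laws of the sample is at most
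$$Cn\rho^{d+2\beta}/\sigma_1^2\le Cn\,\rho^{2\beta+d+2d/p}/\sigma^2.$$
This is at most a small multiple of $D$ when $\rho^{2\beta+d+2d/p}\le c\sigma^2D/n$. Fano's inequality then applies, or Le Cam's if there are only two hypotheses.

The four cases give the lower bound $c\psi_\beta$. They apply equally to the sup-norm estimation of $d_M$, since $\|d_M-d_{M'}\|_\infty=d_H(M,M')$.

Finally, suppose that a $k$-power distance is within $e$ of $d_{M_0}$. Then the balls of radius $e$ around its centers cover $M_0$. Each such ball has $P_0$-mass at most $Ce^d$, so $e\ge ck^{-1/d}$. ∎

### C.3 Proof of Theorem 14

**Part 1.** Set $h=\sigma^d$. Take a maximal subset of $M$ with pairwise distances greater than $2\sigma$, and let $\bar Y_i$ be the point of this set nearest to $Y_i$. The Voronoi cells have mass at least $h$.

Apply Chernoff's bound, and Lemma 4 with $\eta=h^2/100$. With probability at least $0.9$, every cell contains at least $nh/2$ points and the noise is $(s',nh^2/10)$-small, with $s'=C\sigma\sqrt{\log(1/\sigma)}$.

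Call a sequence $(Y_i')$ *admissible* if

- it takes at most $1/h$ values, each at least $nh/2$ times;
- for every unit vector $v$, at most $nh^2/10$ indices have $|\langle v,X_i-Y_i'\rangle|>s'+2\sigma$.

The sequence $(\bar Y_i)$ is admissible. The estimator is the set of values of any admissible sequence.

Take two admissible sequences and a value $y$ of the first. Some value $y'$ of the second shares at least $nh^2/2$ indices with $y$. One of these indices is exceptional for neither sequence in the direction of $y-y'$. Hence $|y-y'|\le2(s'+2\sigma)$. By symmetry, the estimator is within $2s'+6\sigma$ of $M$ in Hausdorff distance.

**Part 2.** We use two published results.

- By [11], as stated in [10, Fact 1.7], there is $c_t'>0$ with the following property. For $\alpha$ small enough and $\mu=c_t'\alpha^{-1/t}$, some law $A=\alpha\,\mathcal N(\mu,1)+(1-\alpha)A'$ has the same first $t$ moments as $\mathcal N(0,1)$. Moreover, the density of $A'$ is at most twice the standard Gaussian density.
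- Let $Q_v$ be the law that equals $A$ along a unit vector $v$ and is an independent standard Gaussian on $v^\perp$. Take $v$ uniformly at random and $D$ large. By [10, Theorem 1.5], with its parameters $\lambda=1/4$ and $c=1/16$, an SQ algorithm that distinguishes $Q_v$ from $\mathcal N(0,I)$ with probability $2/3$ needs tolerance $O_t(D^{-t/8})$ or $2^{D^{\Omega(1)}}$ queries.

Set $\Delta=(c_t'\sigma)^{t/(t+d)}$ and $\alpha=\Delta^d$, so that $\sigma\mu=\Delta$. Scale both laws by $\sigma$.

The Gaussian law corresponds to $P=\delta_0$. The law $Q_v$ corresponds to $P=(1-\alpha)\delta_0+\alpha\delta_{\Delta v}$. For $\sigma$ small, this measure is standard and supported in the unit ball. Conditionally on either atom, the noise has a density at most twice that of $\mathcal N(0,\sigma^2I)$. It is therefore $\sigma$-sub-Gaussian.

An estimator with error less than $\Delta/2$ distinguishes the two cases, which proves the claim. The second measure is $\lambda$-doubling with $\lambda=1/\alpha$, and $\Delta=c_t'\sigma\lambda^{1/t}$, as stated after the theorem. ∎
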